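# Cubic rigid systems have at most two limit cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the planar system $\dot x=-y+xF$, $\dot y=x+yF$, with $F$ any real polynomial of degree at most two, has at most two limit cycles, counted with multiplicity. This answers Problem 1 in Gasull's list of open problems in low dimensional dynamical systems. We also show that one explicit inequality decides whether two limit cycles occur for some value of $F(0,0)$. Both results follow from a general theorem on Abel equations with sign-changing coefficients, which also gives a sharp two-cycle criterion for quadratic systems.

## 1. Introduction

The cubic rigid systems are

$$
\dot x=-y+xF,\qquad \dot y=x+yF,\qquad F=a+bx+cy+dx^2+exy+fy^2. \tag{1}
$$

Rigid systems were introduced by Conti [5]. They have constant angular velocity, and the origin is their only equilibrium. They have no limit cycles when $\deg F\le1$, so (1) is the first nontrivial case of Hilbert's sixteenth problem for this class.

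### Previous results

Gasull, Prohens and Torregrosa [9] showed that (1) can have two limit cycles, and that it has at most one if $e^2-4df\le0$. Uniqueness for $b=c=0$ is in [10], and nonexistence for $a=d=f=0$ is in [3]. Problem 1 of Gasull's list [8] asks whether two is the maximum number of limit cycles.

The strongest result so far is due to Bravo, Tian and Zhao [2], who proved that there is at most one limit cycle when $a=0$. Their paper also surveys further partial results. The case $a\ne0$, $e^2-4df>0$, which contains every system with more than one limit cycle, remained open.

### New results

**Theorem A.** *If the origin is not a centre, system (1) has at most two periodic orbits, counted with multiplicity. If it is a centre, there are no limit cycles. Hence the maximum number of limit cycles of (1) is exactly two.*

We also locate the systems with two limit cycles. Put

$$
T=d+f,\qquad \rho=dc^2-ebc+fb^2 .
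$$

These are the trace of the quadratic part of $F$ and its value at $(c,-b)$. Their signs are invariant under rotations and dilations. The change $(x,y,t)\mapsto(x,-y,-t)$ reverses the signs of $a$, $T$ and $\rho$, so the next statement covers all cases.

**Theorem B.** *Fix $b,c,d,e,f$.*

1. *If $T\rho\ge0$, then for every $a$ system (1) has at most one limit cycle, and it is hyperbolic.*
2. *If $T<0<\rho$, there are numbers $0\le a_1<a_2<\infty$ such that (1) has:*
   - *at most one limit cycle, which is hyperbolic, for $a\le a_1$;*
   - *exactly two, both hyperbolic, the inner stable and the outer unstable, for $a_1<a<a_2$;*
   - *exactly one, of multiplicity two, for $a=a_2$;*
   - *none for $a>a_2$.*

Both theorems come from a result on Abel equations

$$
\frac{dr}{dt}=A(t)r^3+B(t)r^2+C(t)r. \tag{2}
$$

Without hypotheses on the coefficients, the number of limit cycles of (2) is unbounded [11]. We assume that $A,B,C$ are continuous and that

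$$
A(t+\pi)=A(t),\quad C(t+\pi)=C(t),\quad B(t+\pi)=-B(t),\quad B>0\text{ on }(0,\pi).
$$

Let $E(t)=\exp\int_0^tC$ and $\lambda=E(\pi)$. Let $z(t)$ be the primitive of $EB$ with $z(\pi)=-\lambda z(0)$. It maps $[0,\pi]$ increasingly onto an interval $[z_0,z_1]$. Define $K$ on $(z_0,z_1)$ by

$$
K(z(t))=\frac{E(t)A(t)}{B(t)}.
$$

A periodic solution of (2) always means a $2\pi$-periodic one.

**Theorem C.**

1. *Suppose that for some $\gamma\in\mathbb R$ the function $K(z)-\gamma z$ is nonnegative and not identically zero. Then (2) has at most one positive periodic solution, and it is hyperbolic and unstable.*
2. *Suppose that $K$ is strictly convex. Then (2) has at most two positive periodic solutions, counted with multiplicity. If there are two, the smaller is stable and the larger is unstable. If $\lambda\le1$, there is at most one, and it is hyperbolic and unstable.*

Time reversal replaces $\lambda$ by $1/\lambda$ and $K(z)$ by $-\lambda^{-1}K(-\lambda z)$. This gives the corresponding statements when $K-\gamma z\le0$ and when $K$ is strictly concave.

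The main theorem of [2] is the case $C\equiv0$ of part 2, with an additional hypothesis on the zeros of $A$. Section 8 applies Theorem C to quadratic systems.

### Method

Several ideas come from [2]: pairing $r(t)$ with $r(t+\pi)$, the resulting formula for the characteristic exponent, the convexity of $A/B$ as a function of $\int B$, and the comparison of two monotone branches.

The argument of [2] shows that all cycles have the same stability, so it cannot apply where two cycles coexist. We instead determine the sign of the *second* derivative of the return map at every non-hyperbolic cycle. The new ingredients are a sign criterion that applies on subintervals (Proposition 2) and a comparison of branches at equal values of an infinitesimal cross-ratio (Proposition 3).

The final count uses a rotation parameter. This classical device goes back to Duff [7]; see [1, 12] for its use with Abel equations.

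## 2. Closed pairs

Let $r$ be a positive solution of (2) on $[0,2\pi]$. For $0\le t\le\pi$ put

$$
p(z(t))=\frac{E(t)}{r(t)},\qquad q(z(t))=\frac{E(t)}{r(t+\pi)}.
$$

As functions of $z$, they satisfy

$$
p'=-1-\frac Kp,\qquad q'=1-\frac Kq. \tag{3}
$$

The function $K$ is continuous on $(z_0,z_1)$. It may be unbounded, but it is integrable because $K\,dz=E^2A\,dt$.

Let $\Phi_+$ and $\Phi_-$ be the transition maps from $z_0$ to $z_1$ along positive solutions of the first and second equations in (3). They are increasing analytic maps defined on open half-lines, and $\Phi_\pm(s)=s+O(1)$ as $s\to\infty$. For $\mu>0$ set

$$
\Pi_\mu(s)=\mu^{-1}\Phi_-\big(\mu^{-1}\Phi_+(s)\big). \tag{4}
$$

Since $p(z_1)=\lambda q(z_0)$ and $q(z_1)=\lambda/r(2\pi)$, the return map of (2) in the coordinate $s=1/r$ is $\Pi_\lambda$. We will vary $\mu$ while keeping $K$ fixed.

**Definition.** A *closed pair of ratio* $\mu$ on $[z_0,z_1]$ is a pair of positive solutions of (3) on that interval such that

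$$
p(z_1)=\mu\,q(z_0),\qquad q(z_1)=\mu\,p(z_0).
$$

Its *base point* and its *exponent* are

$$
z_*=\frac{\mu z_0+z_1}{1+\mu},\qquad h=\int_{z_0}^{z_1}K\Big(\frac1p+\frac1q\Big)^2dz .
$$

We use the same terms on subintervals of $[z_0,z_1]$.

Closed pairs of ratio $\mu$ on $[z_0,z_1]$ correspond to fixed points $s=p(z_0)$ of $\Pi_\mu$. Write $S=p+q$. By (3), $S'/S=-K/(pq)$. Hence every closed pair satisfies

$$
\log\mu=-\int_{z_0}^{z_1}\frac{K}{pq}\,dz,\qquad
h=\int_{z_0}^{z_1}K\Big(\frac1{p^2}+\frac1{q^2}\Big)dz-2\log\mu. \tag{5}
$$

For any $s$ in the domain of $\Pi_\mu$, solve (3) with $p(z_0)=s$ and $q(z_0)=p(z_1)/\mu$. The variations $\xi=\partial_sp$ and $\eta=\partial_sq$ are positive and satisfy

$$
\frac{\xi'}{\xi}=\frac K{p^2},\quad \frac{\eta'}{\eta}=\frac K{q^2},\quad
\xi(z_0)=1,\quad \xi(z_1)=\mu\eta(z_0),\quad \eta(z_1)=\mu\Pi_\mu'(s). \tag{6}
$$

**Lemma 1.** *At a fixed point $s$ of $\Pi_\mu$,*

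$$
\log\Pi_\mu'(s)=h,\qquad
\frac{\Pi_\mu''(s)}{\Pi_\mu'(s)}=-2\int_{z_0}^{z_1}K\Big(\frac{\xi}{p^3}+\frac{\eta}{q^3}\Big)dz .
$$

*Proof.* By (6), $\log\Pi_\mu'(s)=\int K(p^{-2}+q^{-2})\,dz-2\log\mu$ for all $s$. Use (5) for the first formula, and differentiate in $s$ for the second. ∎

## 3. The sign of the exponent

The next proposition holds on any interval and does not assume convexity.

**Proposition 2.** *Let $(p,q)$ be a closed pair with ratio $\mu$, base point $z_*$ and exponent $h$. Let $\gamma\in\mathbb R$ and $R(z)=K(z)-\gamma(z-z_*)$.*

1. *If $R\ge0$ and $R\not\equiv0$, then $h>0$.*
2. *If $R\le0$ and $R\not\equiv0$, then $h<0$.*
3. *If $R\equiv0$, then $\mu=1$.*

*Proof.* Translate so that $z_*=0$. Then $z_1=-\mu z_0>0$. The pair $(q(-z),p(-z))$ is a closed pair for the function $-K(-z)$, with ratio $1/\mu$, base point $0$ and exponent $-h$. So part 2 follows from part 1, and we assume $R\ge0$ from now on.

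Put $w_+=p$ and $w_-=-q$. Both solve $w'=-1-K/w$. Define

$$
u_\pm=\frac z{w_\pm},\qquad P(u)=1+u+\gamma u^2 .
$$

For either sign,

$$
\frac{w'}w=-\frac{1+\gamma u}{w}-\frac R{w^2},\qquad u'=\frac{P(u)}w+\frac{uR}{w^2}. \tag{7}
$$

The boundary conditions become

$$
u_\pm(z_1)=u_\mp(z_0),\qquad |w_\pm(z_1)|=\mu|w_\mp(z_0)|. \tag{8}
$$

**Step 1: $P(u_\pm)>0$ on $[z_0,z_1]$.** Let $u_0$ be a real root of $P$. Then $u_0\ne0$. By (7), the function $Y=u/u_0-1$ satisfies an equation

$$
Y'=k(z)Y+\frac R{w^2}
$$

with $k$ integrable. Thus once $Y$ is nonnegative, it stays nonnegative.

If $Y_\pm$ vanished somewhere, (8) would give $Y_\mp(z_0)=Y_\pm(z_1)\ge0$, and hence $Y_\mp(0)\ge0$. But $Y_\mp(0)=-1$. So $P(u_\pm)$ never vanishes, and it equals $1$ at $z=0$.

**Step 2: two identities.** On the component of $\{P>0\}$ containing $0$, let $\tau(u)=\int_0^u d\sigma/P(\sigma)$. Put $H=w^2P(u)\,\mathrm e^{\tau(u)}>0$. From (7),

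$$
\big(\log(|w|P(u))\big)'=\frac K{w^2}-\frac{(2+u)R}{w^2P(u)},\qquad H'=-2R\,\mathrm e^{\tau(u)}. \tag{9}
$$

By (8), $H_\pm(z_1)=\mu^2H_\mp(z_0)$. If $R\equiv0$, both $H_\pm$ are constant, so $\mu^4=1$. This proves part 3.

Now integrate the first identity in (9) for both signs and add. By (8), the left side gives $2\log\mu$. By (5),

$$
h=\sum_{\pm}\int_{z_0}^{z_1}\frac{(2+u_\pm)R}{w_\pm^2P(u_\pm)}\,dz .
$$

It remains to prove that $u_\pm>-2$. If $\gamma\le1/4$, this follows from Step 1, because $P(-2)=4\gamma-1\le0$ and $u_\pm(0)=0$.

**Step 3: if $\gamma>1/4$, then $u_\pm>-1$.** Let $D=H_--H_+$. By (9),

$$
D'=2R\big(\mathrm e^{\tau(z/p)}-\mathrm e^{\tau(-z/q)}\big).
$$

Since $\tau$ is increasing, $D$ attains its minimum at $z=0$. Since $D(z_1)=-\mu^2D(z_0)$, this minimum is not positive. As $D(0)=q(0)^2-p(0)^2$, we get $q(0)\le p(0)$.

By (3), $(p^2-q^2)'=-2(p+q)$. Therefore

$$
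p(z)^2>2\int_z^0p(\sigma)\,d\sigma\qquad(z_0\le z<0).
$$

If $p+z$ had a zero in $[z_0,0)$, then at its largest zero this inequality would give $z^2>2\int_z^0(-\sigma)\,d\sigma=z^2$. Hence $p+z>0$ on $[z_0,0]$, and so $u_+>-1$ everywhere.

On $[0,z_1)$ we have $K\ge\gamma z\ge0$, so $(q-z)'=-K/q\le0$. Moreover,

$$
q(z_1)-z_1=\mu\big(p(z_0)+z_0\big)>0 .
$$

Hence $q>z$ on $[0,z_1]$, and so $u_->-1$ everywhere. ∎

## 4. Non-hyperbolic closed pairs

**Proposition 3.** *Let $K$ be strictly convex. If $\Pi_\mu(s)=s$ and $\Pi_\mu'(s)=1$, then*

$$
\mu>1\qquad\text{and}\qquad \Pi_\mu''(s)<0 .
$$

*Proof.* Let $(p,q)$ be the corresponding closed pair. Its exponent is $0$.

### Step 1. Scale-invariant variables

Define

$$
v=\frac{q-p}{S}\in(-1,1),\qquad m=\frac\xi S,\qquad n=\frac\eta S,\qquad \kappa=\log(mn).
$$

Up to sign, $\mathrm e^\kappa=\xi\eta/(p+q)^2$ is the infinitesimal cross-ratio of the solutions $p$, $-q$ and their variations. From (3) and (6),

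$$
\kappa'=K\Big(\frac1p+\frac1q\Big)^2,\qquad
\frac{m'}m=\frac{1+v}2\,\kappa',\qquad \frac{n'}n=\frac{1-v}2\,\kappa', \tag{10}
$$

$$
\frac K{pq}=\frac{1-v^2}4\,\kappa',\qquad v'=\frac2S+\frac{v(1-v^2)}2\,\kappa'. \tag{11}
$$

Because $\Pi_\mu'(s)=1$, the boundary conditions are

$$
(\kappa,v,m,n)(z_1)=(\kappa,-v,n,m)(z_0). \tag{12}
$$

Put

$$
g(v)=\frac{2v^2}{1-v},\qquad \mathcal L=m\,g(v)+n\,g(-v)-(m+n).
$$

Then

$$
\frac{K\xi}{p^3}=m\,\frac{(1+v)^2}{2(1-v)}\,\kappa'=m\big(g(v)-1\big)\kappa'+3m'.
$$

The same identity holds with $(\eta,q,n,-v)$ in place of $(\xi,p,m,v)$. By (12), both $\kappa$ and $m+n$ take equal values at the two ends. So (5), (11) and Lemma 1 give

$$
4\log\mu=\int_{z_0}^{z_1}v^2\kappa'\,dz,\qquad
-\frac12\Pi_\mu''(s)=\int_{z_0}^{z_1}\mathcal L\,\kappa'\,dz. \tag{13}
$$

We must show that both integrals are positive.

### Step 2. A reflection inequality

Let

$$
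\omega=\frac{\mathrm e^{-\kappa/2}\,v}{\sqrt{1-v^2}}.
$$

By (11),

$$
\omega'=\frac{2\,\mathrm e^{-\kappa/2}}{S(1-v^2)^{3/2}}>0.
$$

By (12), $\omega$ maps $[z_0,z_1]$ onto a symmetric interval $[-\omega_0,\omega_0]$. Write $\kappa=k(\omega)$. Then

$$
k'(\omega)=\frac{8\,\mathrm e^{\kappa/2}}{\sqrt{1-v^2}}\cdot\frac KS. \tag{14}
$$

Being convex, $K$ has limits in $(-\infty,+\infty]$ at $z_0$ and $z_1$, which we take as its values there. With this convention, $k'$ extends to a continuous map from $[-\omega_0,\omega_0]$ to $(-\infty,+\infty]$.

We claim that

$$
\Delta(\omega):=k(\omega)-k(-\omega)<0\qquad(0<\omega<\omega_0). \tag{15}
$$

Let $\bar\omega\in(0,\omega_0]$ be a zero of $\Delta$. Let $y_0<y_1$ be the points of $[z_0,z_1]$ where $\omega=-\bar\omega$ and $\omega=\bar\omega$. Then $\kappa(y_1)=\kappa(y_0)$, and therefore $v(y_1)=-v(y_0)$. So the restriction of $(p,q)$ to $[y_0,y_1]$ is again a closed pair, with ratio $\nu=S(y_1)/S(y_0)$. By (10), its exponent is $\kappa(y_1)-\kappa(y_0)=0$.

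Suppose that $\nu K(y_0)+K(y_1)\le0$. Then both values of $K$ are finite. Let $L$ be the affine function with

$$
L(y_0)=K(y_0),\qquad L(y_1)=-\nu K(y_0)\ge K(y_1).
$$

It vanishes at the base point $(\nu y_0+y_1)/(1+\nu)$. Strict convexity gives $K<L$ on $(y_0,y_1)$. By Proposition 2, the restricted pair has negative exponent, a contradiction.

Hence $\nu K(y_0)+K(y_1)>0$. By (14), $\Delta'(\bar\omega)=k'(\bar\omega)+k'(-\bar\omega)\in(0,+\infty]$. So $\Delta$ is strictly increasing near each of its zeros in $(0,\omega_0]$. It follows that $\Delta$ has at most one zero there, and is negative to the left of it. Since $\Delta(\omega_0)=0$, this proves (15).

Let $z_c\in(z_0,z_1)$ be the unique zero of $\omega$, and hence of $v$. Letting $\omega\to0$ in (15) gives $K(z_c)\le0$.

### Step 3. The two branches

The exponent is zero and $K$ is strictly convex, so $K$ takes both signs. Thus there are $z_0\le\sigma_1<\sigma_2\le z_1$ such that

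$$
K<0\ \text{ on }(\sigma_1,\sigma_2),\qquad K>0\ \text{ on }(z_0,\sigma_1)\cup(\sigma_2,z_1).
$$

One of the last two intervals may be empty. By Step 2, $\sigma_1\le z_c\le\sigma_2$.

Let $\ell=z_1-z_0$. Using (12), extend the variables continuously by

$$
(\kappa,v,m,n)(z+\ell)=(\kappa,-v,n,m)(z).
$$

The last two equations in (10) persist, and $v^2$ and $\mathcal L$ are $\ell$-periodic.

Put $\kappa_+=\kappa(\sigma_1)$ and $\kappa_-=\kappa(\sigma_2)$. We consider two branches:

- On *branch 1*, the interval $[\sigma_1,\sigma_2]$, $\kappa$ decreases strictly from $\kappa_+$ to $\kappa_-$.
- On *branch 2*, the interval $[\sigma_2,\sigma_1+\ell]$, $\kappa$ increases strictly from $\kappa_-$ to $\kappa_+$.

Regard the variables on branch $i$ as functions $v_i,m_i,n_i,\mathcal L_i$ of $\kappa\in[\kappa_-,\kappa_+]$. Then

$$
\frac{d\log m_i}{d\kappa}=\frac{1+v_i}2,\qquad \frac{d\log n_i}{d\kappa}=\frac{1-v_i}2, \tag{16}
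$$

and (13) becomes

$$
4\log\mu=\int_{\kappa_-}^{\kappa_+}(v_2^2-v_1^2)\,d\kappa,\qquad
-\frac12\Pi_\mu''(s)=\int_{\kappa_-}^{\kappa_+}(\mathcal L_2-\mathcal L_1)\,d\kappa. \tag{17}
$$

We claim that

$$
v_2>|v_1|\qquad\text{on }(\kappa_-,\kappa_+). \tag{18}
$$

Since $\sigma_1\le z_c\le\sigma_2$, we have $v_2>0$ there. At fixed $\kappa$, $|v|$ is a strictly increasing function of $|\omega|$. So it suffices to compare $|\omega|$ at points with equal $\kappa$.

Represent an interior point of branch 2, modulo $\ell$, by $z\in[z_0,z_1]$. Define $z^\sharp\in[z_0,z_1]$ by $\omega(z^\sharp)=-\omega(z)$. There are three cases.

- *Case $\sigma_2<z<z_1$.* Here $z^\sharp<\sigma_2$, and (15) gives $\kappa(z^\sharp)>\kappa(z)>\kappa(\sigma_2)$. So some $y\in(z^\sharp,\sigma_2)$ has $\kappa(y)=\kappa(z)$. This point lies on branch 1, because $\kappa\ge\kappa(z_0)=\kappa(z_1)>\kappa(z)$ on $[z_0,\sigma_1]$. Since $z^\sharp<y<z$, we have $|\omega(y)|<|\omega(z)|$.
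- *Case $z_0<z<\sigma_1$.* Here $z^\sharp>\sigma_1$, and (15) gives $\kappa(z^\sharp)<\kappa(z)<\kappa(\sigma_1)$. So some $y\in(\sigma_1,z^\sharp)$ has $\kappa(y)=\kappa(z)$. This point lies on branch 1, because $\kappa\le\kappa(z_1)=\kappa(z_0)<\kappa(z)$ on $[\sigma_2,z_1]$. Again $|\omega(y)|<|\omega(z)|$.
- *Case $z=z_1$.* Here $|\omega(z)|=\omega_0$, whereas $|\omega|<\omega_0$ in the interior of branch 1.

This proves (18). The first formula in (17) now gives $\mu>1$.

### Step 4. The second derivative

By (16) and (18), both $m_2/m_1$ and $m_2/n_1$ are strictly increasing. The first equals $1$ at $\kappa_-$, and the second equals $1$ at $\kappa_+$. Also $m_1n_1=m_2n_2=\mathrm e^\kappa$. Therefore, on $(\kappa_-,\kappa_+)$,

$$
m_1<m_2<n_1,\qquad m_1<n_2<n_1,\qquad m_2+n_2<m_1+n_1. \tag{19}
$$

For $0\le v<1$, both $g(v)$ and $g(-v)$ are strictly increasing in $v$, and

$$
0\le g(-v)\le\min\{1,g(v)\}.
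$$

We split the second integral in (17) at $\kappa_c=\kappa(z_c)$.

*On $(\kappa_-,\kappa_c)$* we have $0<v_1<v_2$. By (19), $n_1-n_2>m_2-m_1>0$. Hence

$$
\begin{aligned}
\mathcal L_2-\mathcal L_1
&>(m_2-m_1)\big(g(v_1)-1\big)+(n_1-n_2)\big(1-g(-v_1)\big)\\
&\ge(m_2-m_1)\big(g(v_1)-g(-v_1)\big)\ge0 .
\end{aligned}
$$

*On $(\kappa_c,\kappa_+)$* put $w=-v_1$, so that $0<w<v_2$. By (19), $n_2g(-v_2)>m_1g(-w)$ and $m_2+n_2<m_1+n_1$. Let

$$
G(v)=\frac{2g(v)}{1+v}=\frac{4v^2}{1-v^2}.
$$

Using (16) and $dm_2/d\kappa>0$, we obtain

$$
\begin{aligned}
\mathcal L_2-\mathcal L_1&>m_2g(v_2)-n_1g(w)\\
&=G(v_2)\frac{dm_2}{d\kappa}-G(w)\frac{dn_1}{d\kappa}\\
&\ge G(w)\,\frac{d(m_2-n_1)}{d\kappa}.
\end{aligned}
$$

On branch 1 we have $G(w)=4\mathrm e^{\kappa}\omega^2$. As $\kappa$ increases from $\kappa_c$ along this branch, $z$ decreases from $z_c$, so $\omega^2$ increases from $0$. Thus $G(w)$ is continuous and increasing in $\kappa$, and vanishes at $\kappa_c$. Since $m_2=n_1$ at $\kappa_+$, integration by parts and (19) give

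$$
\int_{\kappa_c}^{\kappa_+}G(w)\,d(m_2-n_1)=\int_{\kappa_c}^{\kappa_+}(n_1-m_2)\,dG(w)\ge0 .
$$

So the integral of $\mathcal L_2-\mathcal L_1$ over each of the two intervals is positive whenever that interval is nonempty. At least one of them is nonempty. By (17), $\Pi_\mu''(s)<0$. ∎

## 5. Proof of Theorem C

**Lemma 4.** *Let $\Pi_\mu$, $\mu>0$, be increasing $C^2$ maps on open half-lines $(s_\mu,\infty)$, jointly continuous in $(\mu,s)$. Assume:*

- **(H1)** *If $\Pi_\mu(s)$ is defined and $\nu<\mu$, then $\Pi_\nu(s)$ is defined and larger. Moreover $\Pi_\nu(s)\to\infty$ as $\nu\to0$.*
- **(H2)** *$\Pi_\mu(s)/s\to\mu^{-2}$ as $s\to\infty$.*
- **(H3)** *Whenever $\Pi_\mu(s)=s$ and $\Pi_\mu'(s)=1$, we have $\Pi_\mu''(s)<0$.*

*Then the following hold.*

1. *If $s_1<s_2$ and $\Pi_\mu(s_i)\ge s_i$ for $i=1,2$, then $\Pi_\mu(s)>s$ on $(s_1,s_2)$.*
2. *$\Pi_\mu$ has at most two fixed points, counted with multiplicity. If it has a non-hyperbolic one, then $\Pi_\mu(s)<s$ everywhere else. If it has two, $s_1<s_2$, then $\Pi_\mu'(s_1)>1>\Pi_\mu'(s_2)$, and $\Pi_\mu(s)>s$ exactly on $(s_1,s_2)$.*
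3. *If $\mu\le1$ and $\Pi_\mu(s_1)\ge s_1$, then $\Pi_\mu(s)>s$ for all $s>s_1$.*

*Proof.* (1) Suppose that $\Pi_\mu(s)\le s$ at some point of $(s_1,s_2)$. The function

$$
M(\nu)=\min_{s\in[s_1,s_2]}\big(\Pi_\nu(s)-s\big)
$$

is continuous on $(0,\mu]$, is nonpositive at $\mu$, and tends to $\infty$ as $\nu\to0$. So $M(\nu)=0$ for some $\nu\le\mu$.

This minimum is attained at an interior point: by (H1) if $\nu<\mu$, and by assumption if $\nu=\mu$. That point is a non-hyperbolic fixed point with $\Pi_\nu''\ge0$, contradicting (H3).

(2) Part 1 excludes three fixed points. By (H3), a non-hyperbolic fixed point has multiplicity two, and $\Pi_\mu(s)<s$ on a punctured neighbourhood of it. Part 1 extends this inequality to all other $s$. So two distinct fixed points are both hyperbolic, and part 1 gives the stated signs.

(3) Let $\nu<\mu\le1$. Then $\Pi_\nu(s)>s$ at $s_1$ by (H1), and for all large $s$ by (H2). By part 1, this holds on $[s_1,\infty)$. Letting $\nu\uparrow\mu$ gives $\Pi_\mu(s)\ge s$ there. Part 1 makes the inequality strict for $s>s_1$. ∎

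*Proof of Theorem C.* By our choice of the primitive $z$, closed pairs of ratio $\lambda$ have base point $0$.

In case 1, Proposition 2 and Lemma 1 give $\Pi_\lambda'>1$ at every fixed point. The domain of $\Pi_\lambda$ is an interval, so there is at most one fixed point.

In case 2, the maps (4) satisfy (H1) and (H2) by their definition, and (H3) by Proposition 3. Lemma 4(2) gives the bound and, since $s=1/r$, the stabilities. If $\lambda\le1$, every fixed point is hyperbolic by Proposition 3. Lemma 4(3) then shows that a fixed point is unique and unstable. ∎

## 6. Proof of Theorem A

In polar coordinates the angle may be taken as the time $t$. System (1) becomes (2) with

$$
A=d\cos^2t+e\cos t\sin t+f\sin^2t,\qquad B=b\cos t+c\sin t,\qquad C=a .
$$

Periodic orbits of (1) correspond to positive periodic solutions of (2). The return map is analytic on an interval. If the origin is a centre, this map is therefore the identity, and there are no limit cycles.

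If $b=c=0$, then $r^{-2}$ satisfies a linear equation, so the return map is affine in $r^{-2}$. Either it is the identity, or it has at most one fixed point, which is hyperbolic.

Otherwise, rotate and dilate so that $b=0$ and $c=1$. Then $B=\sin t$, $\rho=A(0)$, $\lambda=\mathrm e^{\pi a}$, and

$$
z=\frac{\mathrm e^{at}(a\sin t-\cos t)}{1+a^2},\qquad \zeta:=\frac{dz}{dt}=\mathrm e^{at}\sin t .
$$

The functions $z$ and $\zeta$ are independent linear forms in $\mathrm e^{at}\cos t$ and $\mathrm e^{at}\sin t$. Hence there are constants $\alpha,\beta,\gamma$ such that

$$
\mathrm e^{2at}A=\alpha\zeta^2+\gamma z\zeta+\beta z^2 .
$$

Setting $t=0$ gives $\beta=(1+a^2)^2\rho$. Dividing by $\zeta$ gives

$$
K=\gamma z+\alpha\,\zeta+\beta\,\frac{z^2}{\zeta}. \tag{20}
$$

On $(0,\pi)$ we have $\zeta>0$ and $d\zeta/dz=a+\cot t$. So $\zeta''<0$, where primes denote derivatives in $z$. Consequently

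$$
\Big(\frac{z^2}\zeta\Big)''=\frac2\zeta\Big(1-\frac{z\zeta'}\zeta\Big)^2-\frac{z^2\zeta''}{\zeta^2}>0 .
$$

There are three cases.

- **$\alpha\beta<0$.** By (20), $K$ is strictly convex if $\beta>0$ and strictly concave if $\beta<0$. Theorem C(2) gives at most two periodic orbits, counted with multiplicity.
- **$\alpha\beta\ge0$ and $(\alpha,\beta)\ne(0,0)$.** Then $K-\gamma z$ does not change sign and is not identically zero. Theorem C(1) gives at most one periodic orbit, which is hyperbolic.
- **$\alpha=\beta=0$.** By Proposition 2(3), a periodic orbit can exist only if $a=0$. In that case $A=-\gamma\sin t\cos t$ and $B=\sin t$ are odd, so every small solution is even. Thus $r(\pi)=r(-\pi)$, and the origin is a centre.

Two limit cycles do occur, by [9] or by Theorem B(2). ∎

## 7. Proof of Theorem B

We use the Lyapunov constants of (1) computed in [9]; see also [8, §2.1]. For $a=0$ the first is $V_3=\pi T$. If also $T=0$, the next is

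$$
V_5=\frac\pi2\big((c^2-b^2)d-bce\big)=\frac\pi2\rho .
$$

If $\rho=0$, then either $b=c=0$ or $\beta=0$, and Section 6 proves part 1. By symmetry we may now assume $\rho>0$.

Let $\Psi_a$ be the return map in the coordinate $s=1/r$. We check that these maps satisfy the hypotheses of Lemma 4 with $\mu=\mathrm e^{\pi a}$.

The function $Y=1/r$ solves $\dot Y=-aY-B-A/Y$, which gives (H2). Decreasing $a$ increases the positive solution with a given initial value. That solution therefore stays bounded away from zero, and $\frac d{dt}\log Y\ge-a-\text{const}$. This gives (H1). Finally, $\beta>0$ for every $a$. So by Section 6, either all periodic orbits are hyperbolic or $K$ is strictly convex, and Proposition 3 gives (H3).

By Section 6 and Theorem C, two periodic orbits, counted with multiplicity, can occur only if $a>0$.

### Part 1

Let $T\ge0$, and suppose that there are two periodic orbits, counted with multiplicity, for some $a$. Then $a>0$, so a fixed point $s_1$ of $\Psi_a$ satisfies $\Psi_0(s_1)>s_1$. By Lemma 4(3), $\Psi_0(s)>s$ for all large $s$. Thus the origin is attracting when $a=0$. This is impossible, since the first nonzero Lyapunov constant is positive.

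### Part 2

Let $T<0$. For $a=0$ the origin is attracting. By monotonicity and continuity in $a$,

$$
\{a>0:\ \Psi_a(s)>s\text{ for some }s\}=(0,a_2),\qquad 0<a_2\le\infty .
$$

Let $0<a<a_2$. By (H2), $\Psi_a$ has a largest fixed point. By Lemma 4(2), it corresponds to a stable hyperbolic limit cycle $\Gamma_a$. By (H1), this fixed point decreases as $a$ increases.

**Claim.** *We have $a_2<\infty$, and the cycles $\Gamma_a$ remain bounded as $a\uparrow a_2$.*

Assume the claim for now. Then $\Gamma_a$ converges to a periodic orbit for $a=a_2$. Since $\Psi_{a_2}(s)\le s$ for all $s$, this orbit is not hyperbolic. By Lemma 4(2), it is double and is the only periodic orbit. By (H1), there are no periodic orbits for $a>a_2$, and the double cycle splits into two for $a$ slightly below $a_2$.

There is no non-hyperbolic cycle for $a<a_2$. This follows from Theorem C if $a\le0$, and from Lemma 4(2) if $0<a<a_2$.

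Let $J$ be the set of values of $a$ with two limit cycles. It is a nonempty open subset of $(0,a_2)$. Suppose $a'\in J$ and $a'<a<a_2$. By (H1) and Lemma 4(2), the fixed point corresponding to $\Gamma_a$ lies between the two fixed points of $\Psi_{a'}$. The flow for $a$ crosses the outer cycle for $a'$ outwards, so that curve surrounds $\Gamma_a$. Since $\Gamma_a$ is attracting, the Poincaré–Bendixson theorem in reversed time gives another periodic orbit between the two curves. Thus $a\in J$, and $J=(a_1,a_2)$ for some $a_1\ge0$.

*Proof of the claim.* The quadratic part of $F$ has negative trace and takes the value $\rho>0$, so it is indefinite. Rotate so that $f=0$ and $e>0$. Then $\rho=c(dc-eb)$. After a further rotation by $\pi$ if necessary, $c>0$ and $dc>eb$. Put

$$
U(x)=1-cx-ex^2,\qquad Q_a(x)=a+bx+dx^2,
$$

and let $x_-<0<x_+$ be the roots of $U$. Then

$$
\dot x=xQ_a(x)-yU(x),\qquad Q_a(x_+)-Q_a(x_-)=(x_+-x_-)\Big(b-\frac{dc}e\Big)<0. \tag{21}
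$$

On each line $x=x_\pm$ the value of $\dot x$ is constant. So every periodic orbit lies in the strip $x_-<x<x_+$. In this strip,

$$
W=\log r+\int_0^x\frac{c+e\sigma}{U(\sigma)}\,d\sigma\qquad\text{satisfies}\qquad \dot W=\frac{Q_a(x)}{U(x)}.
$$

If a periodic orbit exists, $Q_a$ must vanish somewhere in $(x_-,x_+)$. Hence $a_2<\infty$.

All bounds below concern $\Gamma_a$ and are uniform for $a$ close to $a_2$. We first bound $r(\pi/2)$. By (21), at least one of the following cases holds.

- *$Q_{a_2}(x_+)<0$.* Since $\dot x=x(Q_a-U\tan t)$, we have $\dot x\le-\varepsilon<0$ when $x$ is near $x_+$ and $|t|\le\pi/4$. The orbit stays in the strip for $-\pi/4\le t\le0$, so $x(0)$ is bounded away from $x_+$. Thus $W$ is bounded above at $t=0$. As $Q_a/U$ is bounded above on $[0,x_+)$, $W$ is bounded above at $t=\pi/2$.
- *$Q_{a_2}(x_-)>0$.* Now $\dot x\le-\varepsilon<0$ when $x$ is near $x_-$ and $|t-\pi|\le\pi/4$. The orbit stays in the strip for $\pi\le t\le5\pi/4$, so $x(\pi)$ is bounded away from $x_-$. Thus $W$ is bounded above at $t=\pi$. As $Q_a/U$ is bounded below on $(x_-,0]$, $W$ is again bounded above at $t=\pi/2$.

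Since $W=\log r$ at $t=\pi/2$, the value $r(\pi/2)$ is bounded.

In the strip, $|F|\le M(1+r)$ for a constant $M$. Hence $|\dot Y|\le M(1+Y)$ for $Y=1/r$, and $r$ is bounded on a fixed neighbourhood of $t=\pi/2$. On the rest of $[0,\pi]$, $r=|x/\cos t|$ is bounded as well. So $y$ is bounded above on $\Gamma_a$.

Finally, $\int_0^{2\pi}F\,dt=0$ on a periodic orbit. The stability of $\Gamma_a$ therefore gives

$$
0>\int_0^{2\pi}(a+2Br+3Ar^2)\,dt=-4\pi a-\int_0^{2\pi}(bx+cy)\,dt .
$$

Since $c>0$ and $x$ is bounded, $\int y\,dt$ is bounded below. Together with the upper bound on $y$, this bounds $\int|y|\,dt$, and hence $\int|F|\,dt$. The last integral is the total variation of $\log r$, so $r$ is bounded. ∎

## 8. Quadratic systems

Consider

$$
\dot x=\delta x-y+P_2(x,y),\qquad \dot y=x+\delta y+Q_2(x,y), \tag{22}
$$

where $P_2$ and $Q_2$ are quadratic forms. In polar coordinates, $\dot r=\delta r+k(\theta)r^2$ and $\dot\theta=1+l(\theta)r$, where $k$ and $l$ are cubic forms in $\cos\theta$ and $\sin\theta$. With primes denoting $d/d\theta$, define

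$$
A=l(\delta l-k),\qquad B=k-2\delta l-l',
$$

$$
\mathcal C=B^2A''-ABB''-3BA'B'+3A(B')^2+\delta B(BA'-2AB').
$$

**Corollary D.** *Suppose that $B$ has exactly two zeros in $[0,2\pi)$, and that $\mathcal C$ does not change sign and is not identically zero. Then (22) has at most two periodic orbits surrounding the origin, counted with multiplicity. The bound is attained.*

This extends the criterion of [2], which requires $\delta=0$, to foci of arbitrary trace.

*Proof.* Periodic orbits of quadratic systems are convex [6]. So $\dot\theta$ has a constant nonzero sign on any periodic orbit surrounding the origin. On a line through the origin, $\dot\theta$ is an affine function equal to $1$ at the origin. The sign is therefore positive.

Cherkas's substitution $r\mapsto r/(1+lr)$ [4] maps these orbits injectively, preserving multiplicity, to positive periodic solutions of (2) with the above $A,B$ and with $C=\delta$. After a rotation, $B>0$ on $(0,\pi)$. A direct computation gives

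$$
\frac{d^2K}{dz^2}=\frac{\mathrm e^{-\delta\theta}\,\mathcal C}{B^5}.
$$

Since $\mathcal C$ has only isolated zeros, $K$ is strictly convex or strictly concave, and Theorem C applies.

For sharpness, take $P_2=ax^2+2bxy+ay^2$ and $Q_2=x^2+2axy+3by^2$, with $0<|a|\le1/3$ and $b>1$ close to $1$. For $\delta=0$, the computations in [2, §4.2] show that $B$ has exactly two zeros, both simple, and that $\mathcal C$ has none. They also show that the origin is a weak focus of order one surrounded by a hyperbolic limit cycle. This cycle and the conditions on $B$ and $\mathcal C$ persist for small $\delta$. For one sign of $\delta$, a Hopf bifurcation creates a second limit cycle. ∎

## References

1. J. L. Bravo, M. Fernández, I. Ojeda, *Stability of singular limit cycles for Abel equations revisited*, arXiv:2302.13642.
2. J. L. Bravo, R. Tian, Y. Zhao, *Uniqueness of limit cycles for Abel equations and planar systems*, arXiv preprint, October 2026.
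3. J. L. Bravo, J. Torregrosa, *Abel-like differential equations with no periodic solutions*, J. Math. Anal. Appl. 342 (2008), 931–942.
4. L. A. Cherkas, *Number of limit cycles of an autonomous second-order system*, Differential Equations 12 (1976), 666–668.
5. R. Conti, *Uniformly isochronous centers of polynomial systems in $\mathbb R^2$*, Lecture Notes in Pure and Appl. Math. 152, Dekker, 1994, 21–31.
6. W. A. Coppel, *A survey of quadratic systems*, J. Differential Equations 2 (1966), 293–304.
7. G. F. D. Duff, *Limit-cycles and rotated vector fields*, Ann. of Math. 57 (1953), 15–31.
8. A. Gasull, *Some open problems in low dimensional dynamical systems*, SeMA J. 78 (2021), 233–269; arXiv:2012.02524.
9. A. Gasull, R. Prohens, J. Torregrosa, *Limit cycles for rigid cubic systems*, J. Math. Anal. Appl. 303 (2005), 391–404.
10. A. Gasull, J. Torregrosa, *Exact number of limit cycles for a family of rigid systems*, Proc. Amer. Math. Soc. 133 (2005), 751–758.
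11. A. Lins Neto, *On the number of solutions of the equation $dx/dt=\sum_{j=0}^n a_j(t)x^j$, $0\le t\le1$, for which $x(0)=x(1)$*, Invent. Math. 59 (1980), 67–76.
12. X. Yu, J. Huang, C. Liu, *Maximum number of limit cycles for Abel equation having coefficients with linear trigonometric functions*, arXiv:2309.00510.
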